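\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Deformed Macdonald-Ruijsenaars operators]
{Deformed Macdonald-Ruijsenaars operators for all generalised root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting difference operators of Macdonald-Ruijsenaars type are constructed for every admissible deformation of a generalised root system, including the exceptional systems of the Lie superalgebras $D(2,1;\alpha)$, $F(4)$ and $G(3)$. This follows from a general criterion: any configuration of vectors satisfying an explicit $q$-analogue of the locus conditions carries a commutative algebra of difference operators isomorphic to its algebra of quasi-invariants. A self-dual joint eigenfunction is given by a product formula, and the corresponding super Macdonald polynomials are defined.
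\end{abstract}
\maketitle

\section{Introduction}

Sergeev and Veselov \cite{SV1} attached a deformed Calogero-Moser-Sutherland (CMS) operator to each generalised root system in the sense of Serganova \cite{Se}. For the system of $\mathfrak{gl}(n|r)$ they also found a difference analogue, the deformed Macdonald-Ruijsenaars (MR) operator
\begin{equation}\label{SVop}
\begin{split}
\mathcal M_{n,r}={}&\frac1{1-q}\sum_{i=1}^n\prod_{l\ne i}\frac{x_i-tx_l}{x_i-x_l}\prod_{j}\frac{x_i-q\tilde x_j}{x_i-\tilde x_j}\,(T_{q,x_i}-1)\\
&+\frac1{1-t}\sum_{j=1}^r\prod_{i}\frac{\tilde x_j-tx_i}{\tilde x_j-x_i}\prod_{l\ne j}\frac{\tilde x_j-q\tilde x_l}{\tilde x_j-\tilde x_l}\,(T_{t,\tilde x_j}-1).
\end{split}
\end{equation}
In \cite{SV2} they obtained its integrals and eigenfunctions by restriction from infinitely many variables, and asked for a similar theory for the other Lie superalgebras. The exceptional superalgebras have no infinite rank version to restrict from. As far as we know, for them not even the analogue of (\ref{SVop}) was known.

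We solve this problem uniformly. Let $R$ be any finite configuration of vectors with multiplicities, in which each vector either defines a symmetry of $R$ or has positive integer multiplicity. Our main result (Theorem \ref{main}) says that if $R$ satisfies the finite set of scalar identities (\ref{locus}), then every quasi-invariant Laurent polynomial $f$ gives a difference operator $D_f$ with rational coefficients. These operators commute and have a joint eigenfunction which is symmetric in the coordinates and the spectral variables. The identities hold for all deformed generalised root systems (Theorem \ref{grs}).

For example, for $D(2,1,\lambda)$ put $[u]=q^{u/2}-q^{-u/2}$, $2\sigma=\lambda_1+\lambda_2+\lambda_3$, $Z=z_1+z_2+z_3$, and let $T_i$ shift $z_i$ by $\lambda_i$. We prove that the operator
\begin{equation}\label{Dop}
\mathcal M=\sum_{\ve\in\{\pm1\}^3}A(\ve_1z_1,\ve_2z_2,\ve_3z_3)(T_1^{\ve_1}T_2^{\ve_2}T_3^{\ve_3}-1)+\sum_{i=1}^3\sum_{\ve=\pm1}B_i(\ve z)(T_i^{2\ve}-1)
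\end{equation}
is completely integrable, where, with $\{i,j,l\}=\{1,2,3\}$,
$$
A=\frac{[Z-\sigma]}{[Z+\sigma]}\prod_{i=1}^3\frac{[Z-2z_i-\sigma]\,[2z_i+2\lambda_i-2\sigma]}{[Z-2z_i+\sigma-2\lambda_i]\,[2z_i]},
$$
$$
B_i=\frac{[2\sigma-2\lambda_i][2z_i+2\lambda_i-2\sigma][2z_i+4\lambda_i-2\sigma]}{[2\lambda_i][2z_i][2z_i+2\lambda_i]}\prod_{\pm,\pm}\frac{[z_i\pm z_j\pm z_l-\sigma]}{[z_i\pm z_j\pm z_l+2\lambda_i-\sigma]}.
$$

For ordinary root systems the commuting operators and the duality belong to the theory of Macdonald and Cherednik \cite{Ma,Ch}; self-dual series in type $A$ were studied by Noumi and Shiraishi \cite{NS}. Chalykh \cite{Cha} treated integer multiplicities and the case $r=1$ of (\ref{SVop}). Feigin and Silantyev \cite{FS} obtained integrable deformations of the Macdonald and Koornwinder operators from the double affine Hecke algebras of types $A$ and $C^\vee C$, and explicit integrals of (\ref{SVop}) were found in \cite{HLNR}. The deformed systems in these works are of classical type. Rational difference operators for the planar configuration $AG_2$ were found in \cite{FV}. The closest general statement concerns rational differential operators: Berest and Chalykh \cite{BC}, extending \cite{CFV}, proved their integrability for all generalised locus configurations. Theorem \ref{main} is a $q$-analogue of their result, with a different proof.

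The method is to conjugate $f$ by a product of elementary factors ordered by slope, and to compare the results across the walls of the chambers. Such products come from the wall-crossing theory of Kontsevich and Soibelman \cite{KS}, and appear in the work of Okounkov and Smirnov \cite{OS} and of Garsia and Mellit \cite{GM}. We also use Zhedanov's relation for the Askey-Wilson operator \cite{Zh}, the rank one Baker-Akhiezer function of \cite{Cha} and, as in \cite{BC}, the right ideal of operators with values in quasi-invariants.

Sections 2 and 3 contain the definitions, and section 4 deals with rank one. The main theorem is proved in section 5 and applied to generalised root systems in section 6. In section 7 we define the super Macdonald polynomials.

\section{Configurations and quasi-invariants}

Let $V$ be a complex vector space of dimension $N$ with a non-degenerate symmetric bilinear form, and let $P\subset V$ be a lattice of rank $N$ spanning $V$. We write $q^u=e^{\hbar u}$ and $[u]=q^{u/2}-q^{-u/2}$.

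A {\it configuration} is a finite set $R\subset P$ of non-isotropic vectors, called roots, with multiplicities $m_\alpha=m_{-\alpha}\in\C$. It is divided into {\it real} and {\it imaginary} roots, $R=R_{re}\sqcup R_{im}$, both parts being closed under $\alpha\to-\alpha$, and satisfies the following conditions:

1) if $\alpha$ is real, then $2(\lambda,\alpha)/(\alpha,\alpha)\in\Z$ for all $\lambda\in P$, and the reflection $s_\alpha$ preserves $R_{re}$, $R_{im}$ and the multiplicities;

2) if $\alpha$ is imaginary, then $m_\alpha$ is a positive integer;

3) the roots on any line are either $\pm\alpha$, or four real roots $\pm\alpha,\pm2\alpha$.

Let $W_0$ be the finite group generated by the reflections in the real roots, and put $m_\lambda=0$ for $\lambda\notin R$. We assume throughout that {\it $q^{(\alpha,\alpha)}$ is not a root of unity for any $\alpha\in R$.}

For $\beta\in R$ put $b=(\beta,\beta)/2$ and define
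$$
c_\beta(\hbar)=\frac{(1-q^{-bm_\beta})(q^{b}+q^{-2bm_{2\beta}})}{1-q^{2b}},\qquad u_\beta(\hbar)=c_\beta(-\hbar)-c_\beta(\hbar).
$$
We have $c_\beta(0)=-m_\beta$. If $2\beta\notin R$ and $m=m_\beta$, then
\begin{equation}\label{cu}
c_\beta=-q^{-(m+1)b/2}\frac{[mb]}{[b]},\qquad u_\beta=-\frac{[mb][(m+1)b]}{[b]}.
\end{equation}

An {\it $\alpha$-string} is a set $\Gamma=R\cap(\beta+\Z\alpha)$, where $\beta$ is a root not proportional to $\alpha$. We say that $R$ satisfies the {\it locus identity} if
\begin{equation}\label{locus}
\sum_{\beta\in\Gamma}u_\beta(\hbar)\,[j(\alpha,\beta)]=0,\qquad j=1,\dots,m_\alpha,
\end{equation}
identically in $\hbar$, for every imaginary root $\alpha$ and every $\alpha$-string $\Gamma$. We say that it satisfies the {\it main identity} if for the same $\alpha,\Gamma,j$
\begin{equation}\label{mainid}
\sum_{\beta\in\Gamma}c_\beta(\hbar)\,[j(\alpha,\beta)]=0.
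\end{equation}
Changing the sign of $\hbar$ shows that (\ref{mainid}) implies (\ref{locus}). These are $q$-analogues of the locus conditions of \cite{CFV,BC} and of the main identity of \cite{SV1} respectively.

Let $\C[V]$ denote the group algebra of $V$, with the basis $x^\lambda$, and let $y^\mu$ be the shift operator $x^\lambda\mapsto q^{(\lambda,\mu)}x^\lambda$. For imaginary $\alpha$ an element $f\in\C[V]$ is {\it $\alpha$-quasi-invariant} if
\begin{equation}\label{qi}
(y^{j\alpha/2}-y^{-j\alpha/2})f\in(1-x^\alpha)\C[V],\qquad j=1,\dots,m_\alpha.
\end{equation}
Such elements form a subalgebra. In terms of the coefficients $f_\lambda$, condition (\ref{qi}) says that the sum of $f_\lambda[j(\alpha,\lambda)]$ over every coset of $\Z\alpha$ is zero.

The {\it algebra of quasi-invariants} $\Lambda_R$ consists of those $f\in\C[P]^{W_0}$ which are $\alpha$-quasi-invariant for all imaginary $\alpha$. It contains the ideal $d_R\,\C[P]^{W_0}$, where
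$$
d_R=\prod_{\alpha\in R_{im}/\pm}d_\alpha,\qquad d_\alpha=\prod_{j=1}^{m_\alpha}\left(x^\alpha+x^{-\alpha}-q^{j(\alpha,\alpha)/2}-q^{-j(\alpha,\alpha)/2}\right).
$$
Hence $\Lambda_R$ contains $N$ algebraically independent elements.

\section{Quantum torus and products over slopes}

Let $\T$ be the algebra with the basis $x^\lambda y^\mu$, $\lambda,\mu\in V$, and the relations $y^\mu x^\lambda=q^{(\lambda,\mu)}x^\lambda y^\mu$. Put $E(\lambda,\mu)=q^{(\lambda,\mu)/2}x^\lambda y^\mu$. The formulas
$$
E(\lambda,\mu)^*=E(\mu,\lambda),\qquad \tau E(\lambda,\mu)=E(\lambda+\mu,\mu)
$$
define an anti-automorphism $*$ and an automorphism $\tau$. For $v=(i,j)\in\Z^2$ the map $x^\lambda\mapsto E(i\lambda,j\lambda)$ is a homomorphism $\C[V]\to\T$, which we denote by $f\mapsto f[v]$. In particular $f[(0,1)]=f^*=f(y)$.

A {\it chamber} $C$ is a connected component of the set of real linear forms on $P\otimes\mathbb R$ which vanish on no root. It determines the positive roots $R_+$, the monoid $K_C$ generated by them, and the vector $\rho=\frac12\sum_{\beta\in R_+}m_\beta\beta$.

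Let $\widehat\T_C$ be the ring of formal sums of monomials $x^\lambda y^\mu$ with $(\lambda,\mu)$ in a finite union of translates of $K_C\times K_C$. Both $*$ and $\tau$ extend to it. Consider a difference operator with rational coefficients, whose denominators are products of polynomials in one variable $x^\alpha$, $\alpha\in R$. It has an {\it expansion} in $\widehat\T_C$, and taking the expansion is an injective homomorphism.

Define the series
\begin{equation}\label{gh}
g_C=x^{-\rho}\exp\sum_{\beta\in R_+}\sum_{n\ge1}\frac{c_\beta(n\hbar)}{n}x^{n\beta},\qquad
h_C=x^{-\rho}\exp\sum_{\beta\in R_+}\sum_{n\ge1}\frac{c_\beta(-n\hbar)}{n}x^{n\beta},
\end{equation}
and $w_C=h_C/g_C$. The central object of the paper is the product
\begin{equation}\label{Phi}
\Phi_C=\prod_{v=(i,j)}w_C[v]
\end{equation}
over all pairs of coprime positive integers, with the slope $j/i$ increasing from left to right. It converges in $\widehat\T_C$, because the degrees of the terms of $w_C[v]-1$ grow with $i+j$. The map $*$ inverts the slopes and reverses the order of the factors, so
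\begin{equation}\label{selfdual}
\Phi_C^*=\Phi_C.
\end{equation}

\section{Rank one}

Fix a line $\ell$ spanned by a root, and a direction on it. Let $2a$ be the longest positive root on $\ell$. Since $V=\ell\oplus\ell^\perp$, we have $\T=\T_\ell\otimes\T_{\ell^\perp}$. In this section $g,h,w,\Phi$ are the series (\ref{gh}), (\ref{Phi}) built from the positive roots on $\ell$ only. They belong to the ring $\widehat\T_\ell$ of series with exponents in a finite union of translates of $\Z_{\ge0}a\times\Z_{\ge0}a$. We put
$$S=h\,\Phi\,h^*.$$
This element is invertible and $S^*=S$.

Let $\D$ be the ring of finite sums $\sum r_\mu y^\mu$, $\mu\in\ell$, where $r_\mu$ is an element of $\C[\ell]$ divided by a polynomial in $x^{2a}$. The ring $\D$ does not depend on the direction, but its embedding in $\widehat\T_\ell$ does.

Put $z=x^a$, $T=y^a$, $Q=q^{(a,a)}$, so that $Tz=QzT$. Let $t=Q^{m_a/2}$, $s=Q^{m_{2a}}$, $\kappa=1/ts$ and
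$$
A(z)=\frac{(1-\kappa z)(1+z/s)(1-Q^{1/2}z/t)}{\kappa(1-z^2)(1-Q^{1/2}z)},\qquad B(z)=\kappa+\kappa^{-1}-A(z)-A(z^{-1}).
$$
Consider the operators
$$
J=z+z^{-1},\qquad L=A(z)T+B(z)+A(z^{-1})T^{-1}.
$$
The second one is the Askey-Wilson operator with the base $Q$ and the parameters $\kappa,-1/s,Q^{1/2}/t,-Q^{1/2}$. It preserves $\C[J]$.

\begin{lemma}\label{AW}
We have $LS=SJ^*$ and $JS=SL^*$. The operator $\tau(L)$ is a non-commutative polynomial in $J$ and $L$.
\end{lemma}

\begin{proof}
Formulas (\ref{gh}) give $g(Qz)=g(z)/A(z)$ and $h(z/Q)=h(z)/A(z^{-1})$. Hence, with $r(z)=A(z)A(1/Qz)$,
\begin{equation}\label{H}
H:=h^{-1}Lh=T^{-1}+B(z)+r(z)T,\qquad wHw^{-1}=T+B(z)+T^{-1}r(z).
\end{equation}
Since $B(0)=0$ and $r(0)=1$, the equation $HF=FJ^*$ has a unique solution $F=1+\sum_{n\ge1}z^nF_n(T)$. Indeed, $F_n$ is obtained from the preceding terms by a division by $(Q^{-n}-1)T^{-1}(1-Q^nT^2)$. In particular $F_n$ is rational and $F\in1+zT\,\C[[z,T]]$. We have to show that $F=\Phi$.

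First we claim that
\begin{equation}\label{dualF}
JF=FH^*,\qquad H^*=z^{-1}+B(T)+z\,r(T).
\end{equation}
For generic $t,s$ the monic Askey-Wilson polynomial $P_n=z^{-n}+\dots$ is an eigenfunction of $L$ with the eigenvalue $\kappa Q^n+\kappa^{-1}Q^{-n}$. So it is obtained by applying $hF$ to the power of $z$ on which $T$ acts as $T_n=\kappa^{-1}Q^{-n}$. The product of the four parameters is $Q\kappa^2$, and in this case the three-term recurrence \cite[\S14.1]{KLS} reads
$$JP_n=P_{n+1}+B(T_n)P_n+r(T_n)P_{n-1}.$$
Thus the coefficients of each power of $z$ on the two sides of (\ref{dualF}), which are rational in $T$, agree at infinitely many points. This proves (\ref{dualF}) for generic $t,s$. It then holds for all $t,s$, since the Taylor coefficients of both sides are Laurent polynomials in $t,s$.

The function $B$ is symmetric under $z\to z^{-1}$, vanishes at zero, and can only have simple poles at $z=Q^{\pm1/2}$. So $(J-Q^{1/2}-Q^{-1/2})B$ is a constant $b_0$. Put
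$$
\{U,U'\}=\frac{Q^{1/2}UU'-Q^{-1/2}U'U}{Q-Q^{-1}}-\frac{b_0}{Q^{1/2}+Q^{-1/2}}.
$$
Comparing the coefficients of $T$, $1$ and $T^{-1}$ we find
$$
\{L,J\}=\tau(L),\qquad\{J,L\}=\tau^{-1}(L).
$$
This proves the last claim of the lemma. The same relations hold for $H$, and therefore $H=\{J,\tau(H)\}$.

Let $G=\tau(F)$ and $Z=E(a,a)$. By (\ref{dualF}) and the definition of $F$ we have $G^{-1}JG=\tau(H^*)$ and $G^{-1}\tau(H)G=\tau(J^*)$. Hence
$$
G^{-1}HG=\tau\{H^*,J^*\}=\tau\big((\tau^{-1}H)^*\big)=T+B(Z)+T^{-1}r(Z).
$$
Let $\tau'$ be the automorphism $E(\lambda,\mu)\mapsto E(\lambda,\lambda+\mu)$, which fixes $T$ and sends $z$ to $Z$. By (\ref{H}) the last expression is $w(Z)\tau'(H)w(Z)^{-1}$. Also $\tau'(H)\tau'(F)=\tau'(F)J^*$. So $G\,w(Z)\,\tau'(F)$ solves the equation which defines $F$, and by uniqueness
\begin{equation}\label{Farey}
F=\tau(F)\,w[(1,1)]\,\tau'(F).
\end{equation}
The product $\Phi$ also satisfies (\ref{Farey}): the three factors collect the slopes less than, equal to and greater than $1$. Since $\tau$ and $\tau'$ strictly increase the total degree on $zT\,\C[[z,T]]$, equation (\ref{Farey}) has only one solution in $1+zT\,\C[[z,T]]$. Thus $F=\Phi$ and $LS=SJ^*$. Applying $*$ gives $JS=SL^*$.
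\end{proof}

Suppose now that $\alpha=2a$ is imaginary, of multiplicity $m$. Put $X=x^\alpha$, $Y=y^\alpha$, $p=Q^2$, so that $YX=p^2XY$. Let $\Lambda_\ell$ be the algebra of $\alpha$-quasi-invariants in $\C[\ell]$. Consider the right ideal
$$
M=\{U\in\T_\ell:\ (Y^{j/2}-Y^{-j/2})U\in(1-X)\T_\ell,\quad j=1,\dots,m\}.
$$
Applying $U$ to all monomials $X^c$ shows that $M$ consists of the operators mapping $\C[\ell]$ to $\Lambda_\ell$. It does not depend on the direction of $\ell$.

\begin{lemma}\label{BA}
For an imaginary line, $S$ is a finite sum which does not depend on the direction. Moreover
$$M^*=\T_\ell\cap\D S,\qquad M=\T_\ell\cap S\D^*.$$
\end{lemma}

\begin{proof}
Write $\br u=p^{u/2}-p^{-u/2}$, $\br n!=\br1\cdots\br n$ and $Y=p^l$. We have $S=\sum_{n\ge0}X^{n-m/2}\psi_n(l)$, where $\psi_0=h^*$ is proportional to $\br{l+1}\cdots\br{l+m}$. In our case $t=1$ and $B=0$, and the equation $LS=SJ^*$ becomes
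$$\br{n+1}\br{l+n+1}\psi_{n+1}=\br{n-m}\br{l+n-m}\psi_n.$$
So $\psi_n=0$ for $n>m$, and up to a common constant factor
$$
\psi_n(l)=\frac{(-1)^n\br m!}{\br n!\br{m-n}!}\prod_{i=m-n+1}^m\br{l-i}\prod_{i=n+1}^m\br{l+i}.
$$
Since $\psi_{m-n}(-l)=\psi_n(l)$, the element $S$ is invariant under $X\to X^{-1}$, $Y\to Y^{-1}$. This is the first claim.

Let $1\le j\le m$. Then $\psi_n(j)=0$ for $n>m-j$, and otherwise
$$
\psi_n(j)=\frac{\br m!\br{m-j}!\br{m+j}!}{\br n!\br{m-n}!\br{m-n-j}!\br{n+j}!}.
$$
This is symmetric under $n\to m-j-n$, so the function $S(X^{j/2})$ is invariant under $X\to X^{-1}$. By the symmetry of $S$ it equals $S(X^{-j/2})$. Thus $S$ annihilates the functions $k_j=X^{j/2}-X^{-j/2}$.

Grade $\T_\ell$ and $\D$ by the exponents of $X$ and $Y$ modulo $\Z$. Then $S$ is homogeneous and $M^*$ is graded. A homogeneous $U\in\T_\ell$ belongs to $M^*$ if and only if all the operators $Uk_j$ lie in $\T_\ell(1-Y)$, that is, if and only if $U$ annihilates $k_1,\dots,k_m$. Hence $\T_\ell\cap\D S\subset M^*$.

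Conversely, let $U\in M^*$ be homogeneous. The operator $S$ involves the powers $Y^{-m/2},\dots,Y^{m/2}$, and its extreme coefficients are $h(X^{\pm1})\ne0$. Division with remainder gives $U=DS+U'$, where $D\in\D$ and $U'=\sum_{i=0}^{m-1}r_iY^{c+i}$ annihilates all $k_j$. The determinant $\det(Y^{c+i}k_j)$ is non-zero, since its highest coefficient is a non-zero multiple of the Vandermonde determinant of $p,\dots,p^m$. So $U'=0$. The formula for $M$ follows by applying $*$.
\end{proof}

For a real line we put $\Lambda_\ell=\C[J]$. The two cases can now be treated together.

\begin{proposition}\label{alg}
There exist a subalgebra $\A\subset\D$ and a map $\iota:\A\to\A$, both independent of the direction of $\ell$, with the following properties:
\begin{enumerate}
\item[(a)] $\A$ contains $\Lambda_\ell$, and its elements map $\Lambda_\ell$ to itself;
\item[(b)] $\tau(\A)\subset\A$;
\item[(c)] $\iota(D)S=SD^*$ for all $D\in\A$;
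\item[(d)] for every finite $\Sigma\subset\ell$ there is a product $\Delta$ of binomials $1-q^cx^{2a}$ such that $\Delta D\in\T_\ell$ for all $D\in\A$ involving only the shifts $y^\mu$, $\mu\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a real line let $\A$ be generated by $J$ and $L$, which do not depend on the direction. Then (a) is clear and (b) follows from Lemma \ref{AW}. To define $\iota(D)$, write $D$ as a combination of words in $J,L$, reverse the words and exchange the two letters. Property (c) holds by Lemma \ref{AW}. Since $S$ is invertible, (c) also shows that $\iota$ is well defined. For (d), apply $D=\sum r_nT^n$ to $1,J,J^2,\dots$ and solve the resulting linear system for the $r_n$. Its determinant is a product of differences $J(Q^nz)-J(Q^{n'}z)$, each of which is a monomial times $1-Q^{n+n'}z^2$.

For an imaginary line let $\A=\{D\in\D: DM\subset M\}$. It contains $\Lambda_\ell$. Let $e_j(X)$ be the Lagrange interpolation polynomials for the nodes $p^j$, $0<|j|\le m$, and put $U_0=\sum e_j(X)Y^{-j/2}$. Then $Y^{j/2}U_0\equiv1$ modulo $(1-X)\T_\ell$ for all these $j$, so $U_0\in M$. Also $U_0(1)=1$. For $D\in\A$ and $f\in\Lambda_\ell$ we get $D(f)=(DfU_0)(1)\in\Lambda_\ell$, which proves (a).

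Modulo $(1-X)\T_\ell$ the element $\tau(Y^{j/2}-Y^{-j/2})$ is a non-zero constant times $X^{j/2}(Y^{j/2}-Y^{-j/2})$. Hence $\tau(M)=M$, and (b) follows. Since $d_\alpha\in M$, we have $Dd_\alpha\in\T_\ell$ for $D\in\A$, which gives (d).

Finally, $S\in M$ by Lemma \ref{BA}. So for $D\in\A$ we have $SD^*=(DS)^*\in M^*$, and by the same lemma $(DS)^*=\iota(D)S$ for a unique $\iota(D)\in\D$. This equation does not involve the direction. Any $U\in M$ can be written as $SD_1$ with $D_1\in\D^*$, and then
$$\iota(D)U=SD^*D_1\in\D\cap S\D^*.$$
An element of $\D\cap\D^*$ has finitely many exponents of both $X$ and $Y$, so it belongs to $\T_\ell$. Thus $\iota(D)U\in\T_\ell\cap S\D^*=M$, and $\iota(D)\in\A$.
\end{proof}

For a pair $v$ of coprime non-negative integers let $\Phi_{<v}$ be the product of those factors of $\Phi$ whose slope is less than that of $v$. For $f\in\Lambda_\ell$ define
$$
O_v(f)=h\,\Phi_{<v}\,f[v]\,\Phi_{<v}^{-1}\,h^{-1}.
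$$

\begin{proposition}\label{Ov}
The series $O_v(f)$ is the expansion of an element of $\A$ which does not depend on the direction of $\ell$.
\end{proposition}

\begin{proof}
We have $O_{(1,0)}(f)=f$. For $v=(i,j)$ we have $\Phi_{<(i+j,j)}=\tau(\Phi_{<v})$, so
$$O_{(i+j,j)}(f)=\tau(O_v(f)).$$
Let $v'=(j,i)$. Then $\Phi=\Phi_{<v'}\,w[v']\,(\Phi_{<v})^*$, where the middle factor is omitted if $ij=0$. Since $w[v']$ commutes with $f[v']$, this gives
$$O_{v'}(f)S=S\,O_v(f)^*.$$
So $O_{v'}(f)=\iota(O_v(f))$ as soon as $O_v(f)\in\A$. By the Euclidean algorithm every $v$ is obtained from $(1,0)$ by these two operations, and Proposition \ref{alg} completes the proof.
\end{proof}

We extend $O_v$ to a homomorphism $\Lambda_\ell\otimes\C[\ell^\perp]\to\A\otimes\T_{\ell^\perp}$ by the same formula, so that $O_v(f\otimes x^\lambda)=O_v(f)\otimes x^\lambda[v]$.

\section{Commuting operators and duality}

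We can now state the main result.

\begin{thm}\label{main}
Let $R$ satisfy the locus identity (\ref{locus}). Then for every $f=\sum f_\mu x^\mu\in\Lambda_R$ there is a $W_0$-invariant difference operator with rational coefficients
$$D_f=\sum_\mu a_\mu(x)\,y^\mu,$$
where $\mu$ runs over the points of $P$ in the Newton polytope of $f$, whose expansion in every chamber $C$ is
\begin{equation}\label{DC}
D_f^C=h_C\,\Phi_C\,f(y)\,\Phi_C^{-1}\,h_C^{-1}.
\end{equation}
These operators have the following properties.
\begin{enumerate}
\item[(i)] The map $f\mapsto D_f$ is an injective homomorphism. In particular, its image contains $N$ algebraically independent commuting operators.
\item[(ii)] If a form from $C$ attains its minimum on the Newton polytope of $f$ only at the vertex $\mu$, then $a_\mu=f_\mu\,h_C/y^\mu(h_C)$.
\item[(iii)] The series $S_C=h_C\Phi_Ch_C^*$ satisfies
$$S_C^*=S_C,\qquad D_fS_C=S_Cf(y),\qquad f(x)S_C=S_CD_f^*.$$
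\item[(iv)] If $R$ satisfies the main identity (\ref{mainid}), then $D_f(\Lambda_R)\subset\Lambda_R$.
\end{enumerate}
\end{thm}

Part (iii) is the bispectral self-duality. If $S_C=\sum s_{\beta\gamma}x^\beta y^\gamma$, then the formal series
$$\Psi(\zeta,\lambda)=q^{(\zeta,\lambda)}\sum s_{\beta\gamma}\,q^{(\beta,\zeta)+(\gamma,\lambda)}$$
is symmetric in $\zeta,\lambda\in V$ and is a joint eigenfunction of all $D_f$ in either variable.

\begin{proof}
{\it Step 1: crossing a wall.} Let $C,C'$ be adjacent chambers, whose common wall consists of forms vanishing on a line $\ell$. Let $R'$ be the set of roots which are positive for both chambers. The positive roots for $C$ are those in $R'$ and those in one half of $\ell$; for $C'$ one takes the other half. Accordingly $h_C=h'h$ and $w_C=w'w$, where $h',w'$ are built from $R'$ and are the same for both chambers.

The projections of $R'$ to $\ell^\perp$ generate a monoid $K'$. Each of its elements has finitely many decompositions, because a form inside the wall is positive on $R'$. For a subring $\mathcal B$ of $\D$ or of $\widehat\T_\ell$ let $\mathcal B^\wedge$ be the ring of formal sums
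$$\sum U_{\lambda\mu}\otimes x^\lambda y^\mu,\qquad U_{\lambda\mu}\in\mathcal B,$$
with $(\lambda,\mu)\in\ell^\perp\times\ell^\perp$ in a finite union of translates of $K'\times K'$. We call the summands the components. We have $\widehat\T_C\subset\widehat\T_\ell^{\,\wedge}$. Each of the two directions of $\ell$ gives an injective expansion of $\D^\wedge$, and the two expansions coincide on $\T_\ell^\wedge$.

We claim that $f$ and all components of $w'$ belong to $\Lambda_\ell\otimes\C[\ell^\perp]$. Let $\ell$ be real. The reflection in $\ell$ preserves $R'$, so all these elements are invariant elements of $\C[P]$. By condition 1) we have $P\subset\Z a+\ell^\perp$, and the claim follows. Let $\ell$ contain an imaginary root $\alpha$. For $f$ the claim holds by definition. The set $R'$ is a union of $\alpha$-strings, so $\log w'$ is a sum of the terms
$$\frac1n\sum_{\beta\in\Gamma}u_\beta(n\hbar)\,x^{n\beta}.$$
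Each of them is $\alpha$-quasi-invariant by (\ref{locus}) with $\hbar$ replaced by $n\hbar$. Hence so are the components of $w'$.

Now move all the factors $w[v]$ in $\Phi_C=\prod w'[v]\,w[v]$ to the right. Only finitely many of the $w'[v]$ contribute to any given component, and we obtain
$$
h\,\Phi_C=\mathcal V\,h\,\Phi,\qquad \mathcal V=\prod_vO_v(w'),
$$
with the factors in the same order. Therefore
\begin{equation}\label{wall}
D_f^C=h'\,\mathcal E\,h'^{-1},\qquad \mathcal E=\mathcal V\,O_{(0,1)}(f)\,\mathcal V^{-1}.
\end{equation}
By Proposition \ref{Ov}, $\mathcal E$ is the expansion of an element of $\A^\wedge$ which is the same for $C$ and $C'$. So $D_f^C$ and $D_f^{C'}$ are the two expansions of one element of $\D^\wedge$.

{\it Step 2: finite order.} By Step 1 the set $\Sigma$ of those $\mu$ for which $y^\mu$ occurs in $D_f^C$ is the same for adjacent chambers, and hence for all chambers. By (\ref{DC}) it is contained in $\operatorname{supp}f+K_C$ for every $C$. Thus no linear form takes a smaller value at a point of $\Sigma$ than its minimum on $\operatorname{supp}f$. So $\Sigma$ is a subset of $P$ lying in the Newton polytope of $f$.

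{\it Step 3: rationality.} The element $\mathcal E$ in (\ref{wall}) involves the same finite set of shifts $\Sigma$. By Proposition \ref{alg}(d) there is a product of binomials $\Delta_\ell$, depending only on $\ell$ and $\Sigma$, such that $\Delta_\ell\,\mathcal E\in\T_\ell^\wedge$. Let $\Delta$ be the product of the $\Delta_\ell$ over all lines spanned by roots. Then $\Delta h'\mathcal Eh'^{-1}\in\T_\ell^\wedge$, so $\Delta D_f^C=\Delta D_f^{C'}$ as formal sums of monomials.

This formal sum is therefore the same for all chambers. Its exponents of $x$ lie in $\operatorname{supp}\Delta+K_C$ for every $C$, so as in Step 2 they form a finite subset of $P$. Dividing by $\Delta$ we obtain the operator $D_f$. It is $W_0$-invariant, because an element of $W_0$ which takes $C$ to $C_1$ takes $D_f^C$ to $D_f^{C_1}$.

{\it Step 4: the properties.} Parts (i) and (iii) are immediate from (\ref{DC}) and (\ref{selfdual}). Part (ii) holds because all terms of $\Phi_C^{\pm1}-1$ have non-zero exponents of $y$ from $K_C$.

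Assume the main identity. The argument of Step 1 applies to the exponential factor of $h'$. The remaining factor is $x^{-\rho'}$, where $\rho'=\frac12\sum_{\beta\in R'}m_\beta\beta$, and $\rho'\in\ell^\perp$. For real $\ell$ this holds by symmetry, and for imaginary $\ell$ it is the leading term of (\ref{mainid}) as $\hbar\to0$. So all components of $h'^{\pm1}$ lie in $\Lambda_\ell\otimes\C[\ell^\perp]$, and (\ref{wall}) shows that $D_f\in\A^\wedge$.

Let $\varphi\in\Lambda_R$. By Proposition \ref{alg}(a) the components of $D_f(\varphi)$ lie in $\Lambda_\ell\otimes\C[\ell^\perp]$. In particular the expansions of $D_f(\varphi)$ in $C$ and $C'$ coincide. As in Step 3, $D_f(\varphi)$ is a Laurent polynomial with exponents in the Newton polytope of $\varphi$. It satisfies the conditions for every $\ell$, so it belongs to $\Lambda_R$.
\end{proof}

The proof is effective. The denominator $\Delta$ is explicit and the numerator has bounded degree, so finitely many factors of (\ref{Phi}) suffice to compute $D_f$.

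\section{Generalised root systems}

We recall from \cite{SV1} the list of admissible deformations of the irreducible generalised root systems. The remaining classical systems are obtained from $BC(n,r)$ by setting some multiplicities to zero. All imaginary roots have multiplicity $1$. The parameter $k$ is different from $0$ and $-1$.

\smallskip
$A(n-1,r-1)$. The orthogonal vectors $\ve_1,\dots,\ve_n$ and $\delta_1,\dots,\delta_r$ have squares $1$ and $k$ respectively. The roots are their differences, the imaginary ones being $\pm(\ve_i-\delta_j)$, and $m(\ve_i-\ve_j)=k$, $m(\delta_i-\delta_j)=k^{-1}$.

\smallskip
$BC(n,r)$. With the same vectors, the imaginary roots are $\pm\ve_i\pm\delta_j$. The real roots are $\pm\ve_i\pm\ve_j$, $\pm\delta_i\pm\delta_j$ with multiplicities $k$, $k^{-1}$, and $\pm\ve_i,\pm2\ve_i,\pm\delta_j,\pm2\delta_j$ with
\begin{equation}\label{BCrel}
m_\ve=k\,m_\delta,\qquad 2m_{2\ve}+1=k(2m_{2\delta}+1).
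\end{equation}

\smallskip
$AB(1,3)$, or $F(4)$. The orthogonal vectors $e_1,\dots,e_4$ have squares $1,1,1,3k$. The imaginary roots are $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. The real roots are $\pm e_i$, $\pm e_i\pm e_j$ $(i,j\le3)$ and $\pm e_4$, with multiplicities $\frac{3k+1}2$, $\frac{3k-1}4$ and $\frac{1-k}{2k}$.

\smallskip
$G(1,2)$, or $G(3)$. The unit vectors $e_1,e_2,e_3$ have zero sum, and $\delta$ is orthogonal to them and has square $k$. The imaginary roots are $\pm e_i\pm\delta$. The real roots are $\pm e_i$, $e_i-e_j$, $\pm\delta$, $\pm2\delta$, with multiplicities $2k+1$, $\frac{2k-1}3$, $2+\frac1k$, $\frac{1-k}{2k}$.

\smallskip
$D(2,1,\lambda)$. The orthogonal vectors $e_1,e_2,e_3$ have non-zero squares $\lambda_i$ with sum $2\sigma\ne0$. The imaginary roots are $\pm e_1\pm e_2\pm e_3$. The real roots are $\pm2e_i$, with multiplicities $\sigma/\lambda_i-1$.

\smallskip
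In type $A$ we take for $P$ the lattice spanned by $\ve_i,\delta_j$, and in the other cases the root lattice. Conditions 1)--3) of section 2 then hold.

\begin{thm}\label{grs}
All these configurations satisfy the main identity. Hence all statements of Theorem \ref{main} hold for every admissible deformation of a generalised root system.
\end{thm}

\begin{proof}
Up to sign the imaginary roots form one $W_0$-orbit, so it is enough to consider one root $\alpha$. Strings which consist of one root orthogonal to $\alpha$ contribute nothing. Up to sign, the other strings are of two kinds.

A string of the first kind is $\{\gamma,\gamma-\alpha\}$, where $\gamma$ is real, $2\gamma\notin R$, the root $\gamma-\alpha$ is imaginary and
$$(\alpha,\gamma)=\tfrac12(\gamma,\gamma),\qquad m_\gamma=\frac{2(\alpha,\alpha)}{(\gamma,\gamma)}-1.$$
Put $b=(\gamma,\gamma)/2$ and $m=m_\gamma$. Then $\alpha$ and $\gamma-\alpha$ have square $(m+1)b$, and $(\alpha,\gamma-\alpha)=-mb$. By (\ref{cu}) the sum (\ref{mainid}) is $-q^{-(m+1)b/2}([mb]+[-mb])=0$. These strings are as follows:
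$$
\begin{array}{lll}
R&\alpha&\gamma\\[2pt]
A&\ve_1-\delta_1&\ve_1-\ve_l,\ \ \delta_l-\delta_1\quad(l>1)\\
BC&\ve_1-\delta_1&\ve_1\pm\ve_l,\ \ -\delta_1\pm\delta_l\quad(l>1)\\
AB(1,3)&\frac12(e_1+e_2+e_3+e_4)&e_i\ \ (i\le4),\quad e_i+e_j\ \ (i<j\le3)\\
G(1,2)&e_1-\delta&-e_2,\ \ -e_3,\ \ e_1-e_2,\ \ e_1-e_3\\
D(2,1,\lambda)&e_1+e_2+e_3&2e_1,\ \ 2e_2,\ \ 2e_3.
\end{array}
$$

Strings of the second kind occur for $BC(n,r)$, and for $G(1,2)$ with $\ve=e_1$ and $m_{2\ve}=0$. In both cases $\alpha=\ve-\delta$, the relations (\ref{BCrel}) hold, and the strings are $\{\ve,\delta\}$ and $\{2\ve,\ve+\delta,2\delta\}$. For the first string the terms of (\ref{mainid}) are
$$
-(1-q^{-m_\ve/2})(1+q^{-m_{2\ve}-1/2}),\qquad (1-q^{-km_\delta/2})(1+q^{-k(m_{2\delta}+1/2)}).
$$
For the second string they are
$$
q^{-2m_{2\ve}-1}-q^{-1},\qquad q^{-1}-q^{-k},\qquad q^{-k}-q^{-k(2m_{2\delta}+1)}.
$$
Both sums vanish by (\ref{BCrel}).
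\end{proof}

Let us identify the simplest operators. We use Theorem \ref{main}(ii) and the following consequences of (\ref{gh}). Write $x^\gamma=q^{\gamma(z)}$, and let $\gamma$ be a {\it negative} root with $b=(\gamma,\gamma)/2$. If $\gamma$ is imaginary of multiplicity $1$, then the root $-\gamma$ contributes to $h_C/y^\mu(h_C)$ the factor
\begin{equation}\label{fac1}
\frac{[\gamma(z)-b]}{[\gamma(z)-b+(\gamma,\mu)]}.
\end{equation}
If $\gamma$ is real, the only roots on its line are $\pm\gamma$, and $(\gamma,\mu)=nb$ with $n\ge0$, then the factor is
\begin{equation}\label{fac2}
\prod_{i=0}^{n-1}\frac{[\gamma(z)+(i-m_\gamma)b]}{[\gamma(z)+ib]}.
\end{equation}

In type $A$ take $f=\sum x^{\ve_i}+\frac{[1]}{[k]}\sum x^{\delta_j}$. The Newton polytope is a simplex whose only points in $P$ are the vertices. Put $t=q^k$, $x_i=x^{\ve_i}$ and $\tilde x_j=(t/q)^{1/2}x^{\delta_j}$. Then (\ref{fac1}) and (\ref{fac2}) give
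$$D_f-D_f(1)=(1-q)\,t^{(1-n)/2}q^{-r/2}\,\mathcal M_{n,r},$$
and we recover the operator (\ref{SVop}). Here and below $D_f(1)$ is a constant, by the last paragraph of the proof of Theorem \ref{main}.

For any $R$ satisfying the main identity, that identity says precisely that
$$f_0=\sum_{\beta\in R}c_\beta\,x^\beta$$
belongs to $\Lambda_R$. In the exceptional cases we call $D_{f_0}$ the {\it deformed MR operator} of $R$.

For $D(2,1,\lambda)$ the Newton polytope of $f_0$ is a rhombic dodecahedron. Its points in $P$ are the origin and the $14$ vertices, which are the roots. The polynomial $-q^\sigma f_0$ has the coefficient $1$ at the imaginary roots and $[2\sigma-2\lambda_i]/[2\lambda_i]$ at $\pm2e_i$. So (\ref{fac1}) and (\ref{fac2}) show that $-q^\sigma(D_{f_0}-D_{f_0}(1))$ is the operator (\ref{Dop}).

The name is justified by the limit $\hbar\to0$. Let $\partial_\mu x^\lambda=(\lambda,\mu)x^\lambda$, and let $\nabla^2$ be the Laplacian of the form on $V$. One checks from the list that $\sum_{\beta\in R_+}m_\beta\partial_\beta^2=\eta\nabla^2$, where $\eta$ equals $\frac32(3k+1)$, $3(2k+1)$ and $4\sigma$ for $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$ respectively.

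\begin{proposition}
In the exceptional cases
$$
D_{f_0}-D_{f_0}(1)=-\eta\hbar^2\Big(\nabla^2-\sum_{\beta\in R_+}m_\beta\frac{x^\beta+1}{x^\beta-1}\,\partial_\beta\Big)+O(\hbar^3).
$$
The operator in brackets is the deformed CMS operator of \cite{SV1} in the radial gauge.
\end{proposition}

\begin{proof}
Since $u_\beta=O(\hbar)$ and the commutators in $\T$ are $O(\hbar)$, we have $\Phi_Cf_0(y)\Phi_C^{-1}=f_0(y)+O(\hbar^2)$ coefficientwise. Hence
$$a_\mu=(f_0)_\mu\,(1-\hbar\,\partial_\mu\log h_0)+O(\hbar^2),\qquad h_0=x^{-\rho}\prod_{\beta\in R_+}(1-x^\beta)^{m_\beta}.$$
This holds for the rational functions and not only for their expansions, since $\Delta$ has a non-zero limit and the degree of the numerators is bounded. Substitute this and $y^\mu=e^{\hbar\partial_\mu}$ in $\sum a_\mu(y^\mu-1)$. The term of order $\hbar$ vanishes because $f_0$ is even, and the next term is as stated because $c_\beta(0)=-m_\beta$.
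\end{proof}

{\bf Remark.} Theorem \ref{main} also covers configurations which are not generalised root systems. Take orthogonal vectors $e_i$ of three species, with non-zero squares $k_1,k_2,k_3$ such that $k_1+k_2+k_3=0$. Let $e_i-e_j$ be real of multiplicity $k_{s+1}/k_s$ (indices modulo $3$) if both vectors belong to the species $s$, and imaginary of multiplicity $1$ otherwise. This is the configuration of Gaiotto and Rap\v c\'ak, see \cite{BC}. By (\ref{cu})
$$u_{e_i-e_j}=\frac{[k_1][k_2][k_3]}{[(e_i,e_i)]\,[(e_j,e_j)]},$$
and the locus identity is immediate. So parts (i)--(iii) hold, although the main identity fails.

\section{Super Macdonald polynomials}

Let $R$ satisfy the main identity. Fix a chamber $C$ and a form in it which is injective on $P$, and order the monomials by this form. For $\lambda\in V$ let $q^\lambda$ be the point of the torus $\operatorname{Hom}(P,\C^*)$ at which $x^\mu=q^{(\lambda,\mu)}$. By (\ref{DC})
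\begin{equation}\label{tri}
D_f(x^\mu)=f(q^{\mu+\rho})\,x^\mu+\text{higher terms}.
\end{equation}

We call the parameters {\it non-resonant} if $q^{w\rho-\rho+\mu}=1$ with $w\in W_0$, $\mu\in P$ holds only for $w=1$, $\mu=0$. In the three exceptional families this is so for generic parameters and generic $\hbar$, since the part of $\rho$ which depends on the parameters has trivial stabiliser in $W_0$.

\begin{corollary}
Let the parameters be non-resonant. Let $\lambda\in P$ be the lowest element of its $W_0$-orbit, put
$$\nu=\lambda-\sum_{\alpha\in R_{im}\cap R_+}m_\alpha\alpha,$$
and assume that $d_R(q^{\nu+\rho})\ne0$. Then there is a unique $SP_\nu\in\Lambda_R$ with the lowest term $x^\nu$ such that
$$D_f(SP_\nu)=f(q^{\nu+\rho})\,SP_\nu\qquad\text{for all }f\in\Lambda_R.$$
\end{corollary}

\begin{proof}
The product of $d_R$ and the orbit sum of $x^\lambda$ is an element $\varphi\in\Lambda_R$ with the lowest term $x^\nu$. The quasi-invariants with exponents in the Newton polytope of $\varphi$ form a finite-dimensional space. It is preserved by all $D_f$, which act on it triangularly by (\ref{tri}).

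For $\mu\ne\nu$ the point $q^{\mu+\rho}$ is not in the $W_0$-orbit of $q^{\nu+\rho}$. So there is $f\in d_R\,\C[P]^{W_0}$ which equals $1$ at $q^{\nu+\rho}$ and vanishes at $q^{\mu+\rho}$ for all other lattice points $\mu$ of the polytope. The eigenvalue $1$ of $D_f$ is simple, and its eigenvector is the required joint eigenfunction.

The difference of two such eigenfunctions, if non-zero, would have a lowest exponent $\mu\ne\nu$ with $f(q^{\mu+\rho})=f(q^{\nu+\rho})$ for all $f\in\Lambda_R$. We have just seen that this is impossible.
\end{proof}

We call $SP_\nu$ the {\it super Macdonald polynomials} of $R$. For generic $\hbar$ the condition on $d_R$ excludes only finitely many hyperplanes. It is the analogue of typicality for the highest weights of a Lie superalgebra.

\section{Concluding remarks}

Several questions are not settled here. In type $BC$ our operators have self-dual Koornwinder parameters. This is enough for all the deformations of \cite{SV1}, but is less general than the family in \cite{FS}. For $AB(1,3)$ and $G(1,2)$ we give the coefficients of $D_{f_0}$ in closed form only at the vertices of the Newton polytope; the others are determined by (\ref{DC}). We have not described the eigenspaces in $\Lambda_R$ for atypical weights.

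It is natural to ask whether the locus identity is also necessary for integrability. Another problem is to find elliptic versions of the exceptional difference operators, starting with (\ref{Dop}).

\end{document}
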